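# A short proof of uniqueness and nondegeneracy for the magnetopolaron in a weak magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Wu and Yao proved that ground states of the Choquard–Pekar equation in a weak constant magnetic field are unique and nondegenerate, up to magnetic translations and phases. We give a short proof that uses no spectral perturbation theory, no degree theory and no concentration-compactness lemma. Both conclusions follow from one a priori estimate. As in the original proof, we take the classical theory at zero field as known. The argument also recovers the symmetry of ground states, and it improves the remainder in the energy expansion from $o(b^2)$ to $O(b^4)$.

## 1. Introduction

Functions are complex-valued on $\mathbb R^3$, and all vector spaces are regarded as real. We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and $\|f\|$ is the $L^2$ norm. For $b\in\mathbb R$ put

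$$A(x)=\tfrac b2(-x_2,x_1,0),\qquad \nabla_b=\nabla+iA,\qquad P_b=-\nabla_b^2+1 .$$

Let $H_b$ be the space of $f\in L^2$ with $\|f\|_b^2:=\|\nabla_bf\|^2+\|f\|^2<\infty$. In particular, $\|\cdot\|_0$ is the $H^1$ norm. Define

$$\Phi(f,g)=|x|^{-1}*\operatorname{Re}(f\bar g),\qquad D(f)=\int\Phi(f,f)|f|^2 .$$

The magnetopolaron equation is

$$P_bu=\Phi(u,u)\,u,\qquad u\in H_b. \tag{1}$$

Its energy, Nehari set and ground state energy are

$$I_b(u)=\tfrac12\|u\|_b^2-\tfrac14D(u),\qquad \mathcal N_b=\{u\ne0:\|u\|_b^2=D(u)\},\qquad e(b)=\inf_{\mathcal N_b}I_b .$$

A *ground state* is a nonzero solution of (1) with energy $e(b)$.

The equation is invariant under constant phases and under the magnetic translations $\tau_au(x)=e^{-iA(a)\cdot x}u(x-a)$. The generators of these symmetries are

$$T_0=i,\qquad T_1=-\partial_1-\tfrac{ib}2x_2,\qquad T_2=-\partial_2+\tfrac{ib}2x_1,\qquad T_3=-\partial_3 .$$

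We add a superscript $b$ when the dependence on the field matters.

**Theorem.** *There is $\varepsilon>0$ with the following property. Let $|b|<\varepsilon$, and let $u,v$ be nonzero solutions of (1) with energy at most $e(b)+\varepsilon$, for instance two ground states. Then:*

*(i) $u=e^{i\theta}\tau_av$ for some $\theta\in\mathbb R$ and $a\in\mathbb R^3$.*

*(ii) The solutions $w\in H_b$ of*
$$P_bw=\Phi(u,u)\,w+2\Phi(u,w)\,u$$
*form a four-dimensional real vector space with basis $T_0u,T_1u,T_2u,T_3u$.*

### Previous results

At $b=0$, uniqueness of the ground state is due to Lieb [Li]. Nondegeneracy is due to Lenzmann [Le] and to Wei and Winter [WW]. Bonheure, Nys and Van Schaftingen [BNV] proved weak-field uniqueness of low-energy solutions for a local power nonlinearity. Related uniqueness results, for different equations and at fixed mass, appear in [AGLM, WZ].

For ground states of (1), the theorem is the main result of Guo, Wu and Yao [GWY, Theorem 1.1]. Their proof, the only one I know of, adapts the method of [BNV]. After a concentration-compactness argument, it fixes the translation and phase by Brouwer degree. It then associates a compact self-adjoint operator with a pair of ground states and proves convergence of its eigenvalues and eigenfunctions by min–max and induction. Finally, it locates the eigenvalue $1$ in the limiting spectrum and concludes with spectral projections.

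### What is new

The contribution is a simpler proof. It is still perturbative and, like the original, gives no numerical value of $\varepsilon$. There are three simplifications.

* **Compactness.** The Coulomb potential of a nonzero solution is at least $1$ somewhere, and Coulomb potentials converge pointwise under weak convergence. These two observations replace Lions' vanishing lemma and the Hardy–Littlewood–Sobolev estimates.
* **Normalization.** We choose the point of each symmetry orbit that is nearest in $L^2$ to the zero-field ground state. This replaces the degree argument.
* **Linear analysis.** One estimate, Lemma 3, replaces all of the spectral analysis. It uses only the kernel of the limiting operator. It also shows that $T_ju\in H_b$, with no decay or regularity theory for magnetic solutions.

The individual devices are classical. Nearest-point normalization is familiar from stability theory [We, BE]. Proving a uniform linear estimate by contradiction is standard in local uniqueness problems, and the use of difference quotients goes back to Nirenberg.

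Sections 2–4 contain the complete proof. Section 5, which is not needed for it, derives the other two theorems of [GWY].

## 2. Preliminaries

### The zero-field problem

We quote two results, both of which are also inputs in [GWY].

**(U)** [Li] *At $b=0$ the ground states are exactly the functions $e^{i\theta}Q(\cdot-a)$, where $Q$ is a fixed positive, radial, nonincreasing function.*

**(N)** [Le, Theorem 4 and the remark following it] *The solutions $w\in H^1$ of $P_0w=\Phi(Q,Q)w+2\Phi(Q,w)Q$ are the real linear combinations of $iQ,\partial_1Q,\partial_2Q,\partial_3Q$.*

Lieb works at fixed mass, which is equivalent by scaling [MV, §2.1]. The function $Q$ decays exponentially [MV, Theorem 4], and it lies in every $H^k$ by the usual elliptic bootstrap. Hence $Q$ is a Schwartz function.

### Elementary facts

The space $C_c^\infty$ is dense in $H_b$, and $|\nabla|f||\le|\nabla_bf|$ almost everywhere [LL, Theorems 7.21–7.22]. Together with Hardy's inequality and Cauchy–Schwarz, the latter gives

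$$\sup_x|\Phi(f,g)(x)|\le 2\|f\|_b\|g\|. \tag{2}$$

Every nonzero solution lies in $\mathcal N_b$, and $I_b=\frac14\|\cdot\|_b^2$ on $\mathcal N_b$. Every $f\neq0$ has a positive multiple in $\mathcal N_b$, so

$$4e(b)=\inf_{f\in H_b\setminus\{0\}}\|f\|_b^4/D(f). \tag{3}$$

If $u\in\mathcal N_b$, then $\int\Phi(u,u)|u|^2=\|u\|_b^2\ge\int|u|^2$. Therefore

$$u\in\mathcal N_b\quad\Longrightarrow\quad \Phi(u,u)\ge1\ \text{ at some point.} \tag{4}$$

The maps $\gamma=e^{i\theta}\tau_a$ form a group $G_b$, because $\tau_c\tau_a=e^{iA(a)\cdot c}\tau_{a+c}$. They are unitary on $L^2$, commute with $\nabla_b$, and satisfy $\Phi(\gamma f,\gamma g)=\Phi(f,g)(\cdot-a)$. So they preserve $\|\cdot\|_b$, $I_b$ and equation (1).

Let $\gamma_0(t)=e^{it}$, and let $\gamma_j(t)$ be the magnetic translation by $t$ along the $x_j$-axis. These are one-parameter groups, and $(\gamma_j(t)\phi-\phi)/t\to T_j\phi$ in $L^2$ as $t\to0$ for every Schwartz function $\phi$. Thus, for every $u\in L^2$,

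$$\frac d{dt}\Big|_{t=0}\langle\gamma_j(t)u,\phi\rangle=\frac d{dt}\Big|_{t=0}\langle u,\gamma_j(-t)\phi\rangle=-\langle u,T_j\phi\rangle . \tag{5}$$

Finally, set

$$E_b(u)=P_bu-\Phi(u,u)u,\qquad L^b_{u,v}w=P_bw-\Phi(u,u)w-\Phi(u+v,w)v .$$

Since $\Phi$ is symmetric and bilinear,

$$E_b(u)-E_b(v)=L^b_{u,v}(u-v). \tag{6}$$

The linearized equation in (ii) is $L^b_{u,u}w=0$.

## 3. Three lemmas

Given $b_n\to b$, write $f_n\rightsquigarrow f$ if $\|f_n\|_{b_n}$ is bounded and $f_n\rightharpoonup f$ weakly in $L^2$. Every sequence with $\|f_n\|_{b_n}$ bounded has a subsequence that converges in this sense.

**Lemma 1 (passing to the limit).** *Let $b_n\to b$, $f_n\rightsquigarrow f$, $g_n\rightsquigarrow g$ and $h_n\rightsquigarrow h$. Then:*

*(a) $f\in H_b$, and $\nabla_{b_n}f_n\rightharpoonup\nabla_bf$ in $L^2$.*

*(b) $\Phi(f_n,g_n)\to\Phi(f,g)$ at every point. Moreover, $\Phi(f_n,g_n)h_n\to\Phi(f,g)h$ weakly in $L^2$, and strongly if $h_n\to h$ strongly in $L^2$.*

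*(c) $E_{b_n}(f_n)\to E_b(f)$ and $L^{b_n}_{f_n,g_n}h_n\to L^b_{f,g}h$ as distributions.*

*Proof.* The coefficients of $\nabla_{b_n}$ and $P_{b_n}$ converge locally uniformly, together with their derivatives. So $\nabla_{b_n}f_n\to\nabla_bf$ and $P_{b_n}f_n\to P_bf$ as distributions, and likewise for $h_n$. This proves (a) and reduces (c) to (b).

Fix $x$ and $R>0$. On the ball $\{|y-x|<R\}$ the sequences $f_n,g_n$ are bounded in $H^1$, so they converge in $L^4$ by Rellich's theorem. Since $|x-y|^{-1}$ is square integrable on the ball, the contribution of the ball to $\Phi(f_n,g_n)(x)$ converges to its contribution to $\Phi(f,g)(x)$. The complement contributes at most $\|f_n\|\|g_n\|/R$. Letting $R\to\infty$ gives pointwise convergence.

By (2) and dominated convergence, $\Phi(f_n,g_n)\phi\to\Phi(f,g)\phi$ in $L^2$ for each fixed $\phi\in L^2$. The multipliers are real and uniformly bounded, so both remaining assertions follow. ∎

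For $\delta>0$, let

$$\mathcal B_b(\delta)=\{u\in H_b:\ \|u\|_b\le2\|Q\|_0,\ \ \|u-Q\|<\delta\}.$$

**Lemma 2 (low-energy solutions are close to $Q$).** *For every $\delta>0$ there is $\varepsilon>0$ such that, if $|b|<\varepsilon$ and $u$ is a nonzero solution of (1) with $I_b(u)\le e(b)+\varepsilon$, then the orbit $G_bu$ meets $\mathcal B_b(\delta)$.*

*Proof.* Otherwise there are $b_n\to0$ and nonzero solutions $u_n$ with $I_{b_n}(u_n)\le e(b_n)+o(1)$ whose orbits miss $\mathcal B_{b_n}(\delta)$. Taking $f=Q$ in (3) gives

$$\|u_n\|_{b_n}^2\le \|Q\|_{b_n}^4/D(Q)+o(1)=\|Q\|_0^2+o(1)=4e(0)+o(1). \tag{7}$$

By (4), after a magnetic translation we may assume $\Phi(u_n,u_n)(0)\ge1$. Pass to a subsequence with $u_n\rightsquigarrow u$. By Lemma 1, $E_0(u)=0$ and $\Phi(u,u)(0)\ge1$. Thus $u$ is a nonzero solution at zero field, and so $\|u\|_0^2\ge4e(0)$.

Comparing with (7), we see that no norm is lost in the weak $L^2$ convergence $(u_n,\nabla_{b_n}u_n)\rightharpoonup(u,\nabla u)$. Hence this convergence is strong, and $\|u\|_0^2=4e(0)$. By (U), $u=e^{i\theta}Q(\cdot-a)$ for some $\theta$ and $a$. Since $e^{i\theta}\tau_a^{b_n}Q\to u$ in $L^2$ by dominated convergence,

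$$\|e^{-i\theta}\tau_{-a}^{b_n}u_n-Q\|=\|u_n-e^{i\theta}\tau_a^{b_n}Q\|\to0 .$$

Together with (7), this shows that the orbit of $u_n$ meets $\mathcal B_{b_n}(\delta)$ for large $n$, a contradiction. ∎

**Lemma 3 (the a priori estimate).** *There is $\delta>0$ such that, for all $|b|<\delta$, all $u,v\in\mathcal B_b(\delta)$, and all $w\in H_b$ with $L^b_{u,v}w\in L^2$,*

$$\delta\,\|w\|_b\le\|L^b_{u,v}w\|+\sum_{k=0}^3|\langle w,T_kQ\rangle|. \tag{8}$$

*Proof.* Otherwise there are $b_n\to0$, $u_n,v_n\in\mathcal B_{b_n}(1/n)$ and $w_n$ such that, with $L_n=L^{b_n}_{u_n,v_n}$,

$$\|w_n\|_{b_n}=1,\qquad \|L_nw_n\|\to0,\qquad \langle w_n,T_k^{b_n}Q\rangle\to0\quad(0\le k\le3).$$

Pass to a subsequence with $w_n\rightsquigarrow w$. By Lemma 1, $L^0_{Q,Q}w=0$, so by (N) the function $w$ lies in the span of the $T_k^0Q$. It is also orthogonal to these functions, because $T_k^{b_n}Q\to T_k^0Q$ in $L^2$. Hence $w=0$.

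Now pair $L_nw_n$ with $w_n$. The symmetry of the Coulomb kernel gives $\int\Phi(u_n,u_n)|w_n|^2=\int\Phi(w_n,w_n)|u_n|^2$, and so

$$1=\langle L_nw_n,w_n\rangle+\langle\Phi(w_n,w_n)u_n,u_n\rangle+\langle\Phi(u_n+v_n,w_n)v_n,w_n\rangle .$$

We have $w_n\rightsquigarrow0$, while $u_n,v_n\to Q$ strongly in $L^2$. By Lemma 1(b), both $\Phi(w_n,w_n)u_n$ and $\Phi(u_n+v_n,w_n)v_n$ tend to $0$ strongly in $L^2$. So the right side tends to $0$, a contradiction. ∎

## 4. Proof of the theorem

Take $\delta$ from Lemma 3, and then $\varepsilon\le\delta$ from Lemma 2. Let $b,u,v$ be as in the theorem.

**Step 1: centering.** The continuous function $(\theta,a)\mapsto\langle e^{i\theta}\tau_au,Q\rangle$ changes sign under $\theta\mapsto\theta+\pi$. It tends to $0$ uniformly in $\theta$ as $|a|\to\infty$, since $u,Q\in L^2$. It therefore attains its maximum. Equivalently, the orbit $G_bu$ contains a point $U$ nearest to $Q$ in $L^2$.

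By Lemma 2, $U\in\mathcal B_b(\delta)$. The function $t\mapsto\langle\gamma_k(t)U,Q\rangle$ is maximal at $t=0$, so (5) gives

$$\langle U,T_kQ\rangle=0\qquad(0\le k\le3). \tag{9}$$

**Step 2: uniqueness.** Choose $V\in G_bv$ in the same way. By (6) and (9), $L^b_{U,V}(U-V)=0$ and $\langle U-V,T_kQ\rangle=0$ for all $k$. So (8) gives $U=V$. This proves (i).

**Step 3: nondegeneracy.** For $\gamma=e^{i\theta}\tau_a$, direct computation gives

$$L^b_{\gamma U,\gamma U}\,\gamma=\gamma L^b_{U,U},\qquad T_0\gamma=\gamma T_0,\qquad T_j\gamma=\gamma\,(T_j+2A_j(a)T_0)\quad(j=1,2,3).$$

So it suffices to prove (ii) for $U$. Let $K$ be the kernel of $L^b_{U,U}$ in $H_b$. By (8), the map $w\mapsto(\langle w,T_kQ\rangle)_{k=0}^3$ is injective on $K$. Hence $\dim K\le4$.

To see that $T_jU\in K$ for $0\le j\le3$, put

$$U_t=\gamma_j(t)U,\qquad w_t=(U_t-U)/t .$$

For small $t\neq0$ we have $U_t\in\mathcal B_b(\delta)$, and $L^b_{U,U_t}w_t=0$ by (6). As $t\to0$, formula (5) shows that $w_t\to T_jU$ as distributions and that the numbers $\langle w_t,T_kQ\rangle$ stay bounded. By (8), $\|w_t\|_b$ stays bounded. Thus $w_t\rightsquigarrow T_jU$ and $U_t\rightsquigarrow U$ along any sequence $t\to0$. Lemma 1, with $b_n=b$, now gives $T_jU\in H_b$ and $L^b_{U,U}T_jU=0$.

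Finally, suppose that $\sum_{j=0}^3c_jT_jU=0$ with $c_j$ real. Multiplying by $\bar U$ and taking real parts gives

$$(c_1\partial_1+c_2\partial_2+c_3\partial_3)|U|^2=0.$$

A nonzero integrable function cannot be constant along a direction. So $c_1=c_2=c_3=0$, and then $c_0=0$. The four functions $T_jU$ are therefore a basis of $K$. ∎

## 5. Symmetry and the energy expansion

The following corollary contains Theorems 1.2 and 1.3 of [GWY], where the remainder in (b) is $o(b^2)$. The idea of deducing symmetry from uniqueness is used in [BNV] and [GWY].

**Corollary.** *For sufficiently small $|b|$, the ground states of (1) form a single orbit $G_bU$, and the following hold.*

*(a) $U$ can be chosen positive, and it is then a nonincreasing function of $\sqrt{x_1^2+x_2^2}$ and of $|x_3|$ after a translation in $x_3$. For $b\ne0$ it is, up to such translations, the only positive ground state of*

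$$-\Delta U+(1+|A|^2)U=\Phi(U,U)U. \tag{10}$$

*(b) As $b\to0$,*
$$e(b)=e(0)+\frac{b^2}{12}\int|x|^2Q^2\,dx+O(b^4).$$

*Proof.* **Existence.** Put $m=4e(b)$, and take $u_n\in\mathcal N_b$ with $\|u_n\|_b^2\to m$. By (4) and Lemma 1, after translating and passing to a subsequence, $u_n\rightsquigarrow u\ne0$. In particular, $0<\|u\|_b^2\le m$. For $\phi\in C_c^\infty$, consider the quartic polynomials

$$p_n(t)=\|u_n+t\phi\|_b^4-mD(u_n+t\phi).$$

They are nonnegative by (3), have bounded coefficients by (2), and satisfy $p_n(0)\to0$. Hence $p_n'(0)\to0$. Lemma 1 gives $p_n'(0)\to4m\langle E_b(u),\phi\rangle$. So $u$ is a nonzero solution with $\|u\|_b^2\le m$, that is, a ground state.

By Steps 1 and 2, the ground states form one orbit, and there is exactly one ground state $U$ nearest to $Q$.

**(a)** We use the following principle:

$$\|V\|_b\le\|U\|_b,\quad D(V)\ge D(U),\quad\|V-Q\|\le\|U-Q\|\qquad\Longrightarrow\qquad V=U. \tag{11}$$

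Indeed, (3) forces equality in the first two hypotheses. So $V$ lies in $\mathcal N_b$ and minimizes the quotient in (3). Its Euler–Lagrange equation is then (1). Thus $V$ is a ground state at least as near to $Q$ as $U$, and $V=U$.

Apply (11) to the rotations of $U$ about the $x_3$-axis, and to $\overline{U(x_1,-x_2,x_3)}$. These operations preserve all three quantities in (11). It follows that $U$ is axially symmetric and real. For real $f$,

$$\|f\|_b^2=\|f\|_0^2+\|Af\|^2=:[f]^2 .$$

So (11) applies to $|U|$, and $U\ge0$.

It also applies to the Steiner symmetrization of $U$ in any coordinate $x_j$, by the following classical inequalities (see [BS] and [LL, Chapter 3]).

* The norm $\|U\|$ is preserved and $\|\nabla U\|$ does not increase (Pólya–Szegő).
* The quantity $D(U)$ does not decrease (Riesz).
* The norm $\|AU\|$ does not increase and $\langle U,Q\rangle$ does not decrease (Hardy–Littlewood). Here we use that $|A|^2$ is nondecreasing and $Q$ is nonincreasing in $|x_j|$.

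This proves the symmetry and monotonicity. Since $A\cdot\nabla U=0$, the function $U$ solves (10), and $U>0$ by the strong maximum principle.

As in (3), the ground states of (10) are its solutions that minimize $[f]^4/D(f)$ over complex $f\neq0$. Since $[f]\ge[\,|f|\,]=\|\,|f|\,\|_b$, this minimum equals $4e(b)$ and is attained at $U$. Any positive ground state $W$ of (10) therefore lies in $\mathcal N_b$ and minimizes (3). Hence $W=e^{i\theta}\tau_aU$ for some $\theta$ and $a$. Positivity forces $e^{i\theta}e^{-iA(a)\cdot x}\equiv1$, and so $a_1=a_2=0$ when $b\ne0$.

**(b)** Since $Q$ is radial, $E_b(Q)=|A|^2Q$. By (6),

$$L^b_{Q,U}(Q-U)=|A|^2Q .$$

By (9) and the skew-symmetry of $T_k$, we have $\langle Q-U,T_kQ\rangle=0$. Also $Q\in\mathcal B_b(\delta)$ for small $|b|$. So (8) gives

$$\|Q-U\|_b\le\delta^{-1}\big\||A|^2Q\big\|=O(b^2).$$

Expand the quartic functional $I_b$ about its critical point $U$. By (2), with constants independent of $b$,

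$$I_b(Q)-e(b)=O(\|Q-U\|_b^2)=O(b^4).$$

Finally, radial symmetry gives

$$I_b(Q)=e(0)+\tfrac12\|AQ\|^2=e(0)+\frac{b^2}{12}\int|x|^2Q^2\,dx. \qquad ∎$$

## References

[AGLM] X. An, L. Guo, X. Luo and R. Molle, *Qualitative analysis of energy ground states for magnetic focusing Gross–Pitaevskii equations*, arXiv:2608.28392 (2026).

[BE] G. Bianchi and H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[BNV] D. Bonheure, M. Nys and J. Van Schaftingen, *Properties of ground states of nonlinear Schrödinger equations under a weak constant magnetic field*, J. Math. Pures Appl. 124 (2019), 123–168; arXiv:1607.00170.

[BS] F. Brock and A. Yu. Solynin, *An approach to symmetrization via polarization*, Trans. Amer. Math. Soc. 352 (2000), 1759–1796.

[GWY] Y. Guo, S. Wu and C. Yao, *Qualitative properties of ground states for the stationary magnetopolaron with a weak magnetic field*, arXiv:2608.27071 (2026).

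[Le] E. Lenzmann, *Uniqueness of ground states for pseudorelativistic Hartree equations*, Anal. PDE 2 (2009), 1–27. Numbering follows arXiv:0801.3976.

[Li] E. H. Lieb, *Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation*, Stud. Appl. Math. 57 (1977), 93–105.

[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[MV] V. Moroz and J. Van Schaftingen, *Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics*, J. Funct. Anal. 265 (2013), 153–184; arXiv:1205.6286.

[We] M. I. Weinstein, *Lyapunov stability of ground states of nonlinear dispersive evolution equations*, Comm. Pure Appl. Math. 39 (1986), 51–67.

[WW] J. Wei and M. Winter, *Strongly interacting bumps for the Schrödinger–Newton equations*, J. Math. Phys. 50 (2009), 012905.

[WZ] S. Wu and H. Zhang, *Ground states of a transversely confined polaron: uniqueness and an explicit limiting profile*, arXiv:2610.11936 (2026). This identifier is also listed under the title *Axial symmetry and strong-field behavior of magnetopolaron ground states*; the citation here is to the text with the first title.
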